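\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\k{\Bbbk}

\begin{document}

\title{A change of basis and the Diamond Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Tamaroff proved that each multiplicative free resolution of a monomial algebra yields a criterion for uniqueness of normal forms, with one condition for each generator of homological degree two. We deduce their theorem from a single unitriangular change of basis, applied in degrees zero and one. The proof needs no finiteness assumption and uses exactness of the resolution in degree one only. In higher degrees, the same change of basis gives their results on perturbations of models and on the Maurer--Cartan equation.
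\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context of our work}
The Diamond Lemma of Bergman \cite{Bergman} and Bokut \cite{Bokut}, which has its origin in work of Shirshov \cite{Shirshov}, decides whether a terminating system of rules $w\mapsto f(w)$ in a free associative algebra has unique normal forms. Dotsenko and Tamaroff \cite{DT} showed that it is one member of a family of criteria. Given a model of the monomial algebra defined by the words $w$, they attach an obstruction $S_c$ to each generator $c$ of homological degree two. Their main theorem \cite[Th.~5.2]{DT} says that normal forms are unique exactly when these obstructions reduce to zero.

Their proof passes through all homological degrees. One induction extends an approximate solution of the Maurer--Cartan equation to an exact one, and a transfinite spectral sequence computes the homology of the perturbed model. For the converse, another induction builds a differential together with a contracting homotopy. The purpose of this note is to replace these arguments by a few lines of linear algebra.

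\subsection*{From leading terms to a change of basis}
Let $(B,d)$ be the model, $C_0$ the span of the irreducible words, and $C_n$, for $n\ge1$, a homogeneous complement to the cycles in $B_n$. Then
\[
B_0=C_0\oplus dC_1,\qquad B_1=C_1\oplus dC_2 .
\]
The rewriting rules deform $d$ into an operator $D$ by adding lower terms. Adding lower terms to a basis produces a basis, so
\[
B_0=C_0\oplus DC_1,\qquad B_1=C_1\oplus DC_2 .
\]
If the obstructions reduce to zero, we can arrange that $D^2=0$ on $B_2$. The second decomposition then shows that the ideal of relations $DB_1$ equals $DC_1$, and the first says that normal forms are unique.

\subsection*{Structure of the paper}
After recalling the definitions, we justify the change of basis in Proposition~\ref{prop:split} and prove the main result, Theorem~\ref{th:diamond}. Nothing else is needed for that theorem. Theorem~\ref{th:lift} then recovers the two intermediate results \cite[Th.~4.1 and~5.1]{DT}. We finish with the classical Diamond Lemma and the Triangle Lemma, for which no full model has to be constructed.

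\subsection*{Precursors: lifting criteria and homological perturbation}
Our theorems are those of \cite{DT} under weaker hypotheses; what we contribute is the proof. The closest earlier work is that of Golod \cite{Golod}, see also \cite[Sec.~3]{Li}, who characterised standard bases by the possibility of lifting the first homology of the Shafarevich complex of the leading terms. For commutative polynomials there is M\"oller's lifting theorem for syzygies \cite{Moller}. The usual proof of such criteria writes an element of the ideal in terms of the relations and repeatedly lowers the largest monomial of that expression, with respect to a total order. Bergman instead shows inductively that every word has only one fully reduced form. Chenavier and Lucas \cite{CheLuc} choose one rule for each reducible basis element, as our $C_1$ may be taken to do, and show inductively that the resulting normal form operator kills all relations. We need neither a total order nor a normal form operator, and we never compare two reductions. In the proof of Theorem~\ref{th:diamond}, the only induction over the ordering is the remark that a map which lowers all words is locally nilpotent.

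The linear algebra we use is borrowed. Our change of basis is the operator $1+Fh$ of homological perturbation theory \cite{BL,Gugenheim}, where $F=D-d$ and $h$ is a contracting homotopy. Chuang and Lazarev \cite{ChuLaz} use such operators to conjugate a perturbed differential to a transferred one, and Kozlov \cite{Kozlov} replaces basis elements by boundaries in his treatment of algebraic Morse theory. The description of resolvable ambiguities by the equation $D^2=0$ is taken from \cite{DT}. No result of these papers is used in the proofs below.

\section{Conventions}

We work over an arbitrary field $\k$. Let $X$ be a set, $\langle X\rangle$ the monoid of words in $X$, and $\k\langle X\rangle$ the free associative algebra. Our vector spaces carry a homological \emph{degree}, written as a subscript and responsible for the Koszul signs, and a \emph{grade}, which is a word. An element is \emph{homogeneous} if it has a single grade.

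\section{Term rewriting}

\begin{definition}[Rewriting system]
A \emph{rewriting system} $\Sigma$ consists of a set of words $W$ and an element $f(w)\in\k\langle X\rangle$, different from $w$, for each $w\in W$. We write $(R)$ for the ideal generated by $R=\{w-f(w)\colon w\in W\}$, and put $A_\Sigma=\k\langle X\rangle/(R)$.
\end{definition}

Given words $a,b$ and $w\in W$, the corresponding \emph{basic reduction} is the linear map that sends $awb$ to $af(w)b$ and fixes all other words. A \emph{reduction} is a finite composite of basic ones; it does not change cosets modulo $(R)$. A word is \emph{irreducible} if it has no subword in $W$. We denote the span of the irreducible words by $C_0$.

As in \cite{DT}, all rewriting systems are \emph{terminating}: an infinite sequence of basic reductions changes a given element only finitely many times. In particular, every element is sent into $C_0$ by some reduction. Let $<$ be the smallest transitive relation on words such that $amb<awb$ whenever $a,b$ are words, $w\in W$, and $m$ occurs in $f(w)$. It is preserved by left and right multiplication by words. We use the standard reformulation of termination \cite{Bergman,CS}, also adopted in \cite[Sec.~2]{DT}: $\Sigma$ is terminating if and only if $<$ has no infinite descending chain.

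\begin{definition}[Convergence]
The system $\Sigma$ is \emph{convergent} if every coset of $(R)$ contains exactly one element of $C_0$, its \emph{normal form}. In other words, $\k\langle X\rangle=C_0\oplus(R)$.
\end{definition}

For a space $M$ graded by words, $M^{<u}$ denotes the sum of the components of grades $v<u$. A linear map is \emph{filtered} if, for every $u$, it sends elements of grade $u$ to sums of elements of grades less than $u$.

\section{Models and their perturbations}

\subsection{Extensions of the Shafarevich complex}

\begin{definition}[Word-homogeneous extension]
A \emph{word-homogeneous extension} of the Shafarevich complex of $W$ is a differential graded algebra $(B,d)$, where $B=T(V)$ is the tensor algebra of a space $V=\bigoplus_{n\ge0}V_n$ graded by words, such that:
\begin{itemize}
\item $V_0$ has the basis $X$, and $x\in X$ has grade $x$;
\item $V_1$ has a basis $\{e_w\}_{w\in W}$, where $e_w$ has grade $w$ and $d(e_w)=w$;
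\item grades multiply under products, and $d$ preserves them.
\end{itemize}
The extension is \emph{acyclic} if $H_n(B,d)=0$ for all $n>0$.
\end{definition}

The models considered in \cite{DT} are the acyclic extensions with all $V_n$ finite-dimensional. From now on we fix an extension $(B,d)$, assuming neither property. Note that $B_0=\k\langle X\rangle$, and that $B_1$ has a basis of elements $ae_wb$ with $a,b\in\langle X\rangle$.

\begin{definition}[Perturbation]
A \emph{perturbation} is a map $D=d+F$, where $F$ is a filtered derivation of $B$ of degree $-1$ with $F(e_w)=-f(w)$ for all $w\in W$. We do not require $D^2=0$.
\end{definition}

Perturbations have three immediate properties.
\begin{itemize}
\item[(P1)] Since $<$ is compatible with products, a derivation is filtered once it is filtered on generators. To give a perturbation is therefore to choose $F(v)\in B_{n-1}^{<u}$ freely for each $v$ in a homogeneous basis of $V_n$, $n\ge2$, where $u$ is the grade of $v$.
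\item[(P2)] We have $D(ae_wb)=a(w-f(w))b$. Thus all perturbations agree on $B_1$, and $DB_1=(R)$.
\item[(P3)] The square $D^2$ of the odd derivation $D$ is a derivation. It kills $B_0$ and $B_1$ for degree reasons, so if it kills $V_2,\ldots,V_n$, then it kills $B_2,\ldots,B_n$.
\end{itemize}
The equation $D^2=[d,F]+F^2=0$ is the Maurer--Cartan equation for $F$ in the tangent complex of $(B,d)$, written in a form that makes sense in every characteristic.

\subsection{The change of basis}
For each $n\ge1$, choose, grade by grade, a complement $C_n$ to $\ker d$ in $B_n$.

\begin{proposition}\label{prop:split}
Let $D$ be a perturbation, and suppose that $n=0$ or $H_n(B,d)=0$. Then each $z\in B_n$ can be written uniquely as
\[
z=x+Dy,\qquad x\in C_n,\quad y\in C_{n+1}.
\]
If $z\in B_n^{<u}$, then $y\in B_{n+1}^{<u}$.
\end{proposition}

\begin{proof}
The differential $d$ maps $C_{n+1}$ bijectively onto $dB_{n+1}$. The latter is a complement to $C_n$: it is the span of the reducible words if $n=0$, and the space of cycles otherwise. Hence $\alpha(x,y)=x+dy$ is a grade-preserving isomorphism $C_n\oplus C_{n+1}\to B_n$.

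The map $(x,y)\mapsto x+Dy$ equals $\alpha(1+\theta)$, where $\theta(x,y)=\alpha^{-1}(Fy)$ is filtered. Every element is killed by a power of $\theta$. Indeed, $\theta$ sends an element of grade $u$ to a finite sum of elements of smaller grades, so this follows by induction on $u$. Thus $\alpha(1+\theta)$ has the inverse $(1-\theta+\theta^2-\cdots)\alpha^{-1}$, and this inverse sends $B_n^{<u}$ to elements of grades less than $u$.
\end{proof}

\section{The Maurer--Cartan equation and the Diamond Lemma}

\subsection{The main theorem}

\begin{definition}[Obstruction]
For $c\in V_2$, the \emph{obstruction} $S_c\in\k\langle X\rangle$ is obtained from $dc\in B_1$ by substituting $f(w)$ for each $e_w$.
\end{definition}

Since $d^2=0$, for every perturbation $D=d+F$ we have
\begin{equation}\label{eq:S}
S_c=-F(dc)=-D(dc).
\end{equation}
For acyclic extensions of finite type, the equivalence of (a) and (b) below is \cite[Th.~5.2]{DT}.

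\begin{theorem}\label{th:diamond}
Let $(B,d)$ be a word-homogeneous extension of the Shafarevich complex of $W$ with $H_1(B,d)=0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Sigma$ is convergent;
\item[(b)] for every homogeneous $c\in V_2$, some reduction sends $S_c$ to zero;
\item[(c)] some perturbation $D$ satisfies $D^2=0$ on $V_2$.
\end{itemize}
It suffices to check \textup{(b)} on a homogeneous basis of $V_2$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By \eqref{eq:S} and (P2), $S_c\in(R)$. Some reduction sends it into $C_0\cap(R)=0$.

(b)$\Rightarrow$(c). Let $c$ be an element of a homogeneous basis of $V_2$, of grade $u$. By \eqref{eq:S}, $S_c\in B_0^{<u}$. A basic reduction that changes an element of $B_0^{<u}$ subtracts from it a multiple of some $D(ae_wb)$ with $awb<u$, and the result is again in $B_0^{<u}$. Since $S_c$ reduces to zero, $S_c=Dy_c$ for some $y_c\in B_1^{<u}$. Using (P1), put $F(c)=y_c$, and let $F$ vanish on generators of degree above two. Then
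\[
D^2c=D(dc)+Dy_c=-S_c+S_c=0 .
\]

(c)$\Rightarrow$(a). By (P3), $D^2B_2=0$. Proposition~\ref{prop:split} for $n=1$ gives
\[
(R)=DB_1=D(C_1+DC_2)=DC_1 ,
\]
and for $n=0$ it gives $B_0=C_0\oplus DC_1=C_0\oplus(R)$.
\end{proof}

\subsection{Higher degrees}
The main theorem is now proved. We next show that the rest of the Maurer--Cartan equation can be solved by the same proposition.

\begin{theorem}\label{th:lift}
Suppose that $(B,d)$ is acyclic.
\begin{itemize}
\item[(i)] If a perturbation satisfies $D^2=0$, then $(B,D)$ is a model of $A_\Sigma$ extending the Shafarevich complex of $R$.
\item[(ii)] If a perturbation satisfies $D^2=0$ on $V_2$, its values on generators of degree at least three can be changed to give a perturbation with $D^2=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $m\ge1$ and $D^2B_{m+1}=0$, and let $z\in B_m$ satisfy $Dz=0$. Write $z=x+Dy$ as in Proposition~\ref{prop:split}. Then $Dx=0$, so $x=0$ by uniqueness in degree $m-1$. Hence $z=Dy$.

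If $D^2=0$, this shows that $H_m(B,D)=0$ for all $m\ge1$, while $H_0(B,D)=A_\Sigma$ by (P2). The homological degree triangulates $(B,D)$, since $DV_n$ lies in the subalgebra generated by $V_0,\ldots,V_{n-1}$. This proves (i).

For (ii), suppose that $D^2$ kills $B_2,\ldots,B_n$, where $n\ge2$. Let $v$ be an element of a homogeneous basis of $V_{n+1}$, of grade $u$. The element $z=D(dv)=F(dv)$ lies in $B_{n-1}^{<u}$ and satisfies $Dz=0$. By the first paragraph and Proposition~\ref{prop:split}, $z=Dy$ with $y\in B_n^{<u}$. Redefine $F(v)=-y$. This leaves $D$ unchanged in degrees at most $n$, and now $D^2v=D(dv-y)=0$. By (P3), we may continue with $n+1$ in place of $n$. Each generator is treated once, so the process defines the required perturbation.
\end{proof}

Thus, for an acyclic extension, convergence is equivalent to solvability of the Maurer--Cartan equation on $V_2$, and also to the existence of a perturbation that is a model of $A_\Sigma$. These are \cite[Th.~5.1]{DT} and \cite[Th.~4.1]{DT}, without the finite type hypothesis.

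\section{Examples: two classical criteria}

In \cite{DT}, the next two results are obtained from the models of \cite{DK} and \cite{Tamaroff}. Since we only need $H_1=0$, we may take $V_n=0$ for $n\ge3$ and check exactness directly. We assume here that the words of $W$ are non-empty.

The basis elements $ae_wb$ of grade $u$ are the \emph{occurrences} of words of $W$ in $u$. The differential sends each of them to $u$, so their differences span the cycles of degree one and grade $u$. The difference of two disjoint occurrences is always a boundary:
\[
d(ae_wme_{w'}b)=awme_{w'}b-ae_wmw'b .
\]

\subsection{All ambiguities}
For $w,w'\in W$, introduce a generator $c\in V_2$ for each
\begin{itemize}
\item \emph{inclusion} $w=aw'b$ with $w\ne w'$, setting $dc=e_w-ae_{w'}b$;
\item \emph{overlap} $wb=aw'$ with $a,b$ non-empty and $a$ shorter than $w$, setting $dc=e_wb-ae_{w'}$.
\end{itemize}
The grade of $c$ is $w$ in the first case and $wb$ in the second.

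\begin{proposition}[Diamond Lemma \cite{Bergman,Bokut}]
The system $\Sigma$ is convergent if and only if $f(w)-af(w')b$ reduces to zero for every inclusion and $f(w)b-af(w')$ reduces to zero for every overlap.
\end{proposition}

\begin{proof}
Two distinct occurrences that are not disjoint are nested or overlap, so their difference is $\pm d(pcq)$ for a generator $c$ and words $p,q$. Hence $H_1=0$, and Theorem~\ref{th:diamond} applies.
\end{proof}

\subsection{Minimal overlaps}
Call an overlap \emph{minimal} if the word $wb$ contains only two occurrences of words of $W$.

\begin{proposition}[Triangle Lemma {\cite[Sec.~2.4.3]{BD}}]
Suppose that no word of $W$ is a subword of another. Then $\Sigma$ is convergent if and only if $f(w)b-af(w')$ reduces to zero for every minimal overlap.
\end{proposition}

\begin{proof}
Keep only the generators of $V_2$ given by minimal overlaps. No two occurrences in a word are nested, so their left ends and their right ends put them in the same linear order. Differences of consecutive occurrences span the cycles. Two consecutive occurrences are disjoint or form a minimal overlap, since a third occurrence inside their union would lie between them. Again $H_1=0$, and Theorem~\ref{th:diamond} applies.
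\end{proof}

\section{Analogues and generalisations}

\subsection{Other ground rings}
Let $\k$ be a commutative ring, let the components of $V$ be free modules, and assume that $<$ has no infinite descending chain, which still implies termination \cite{Bergman}. The proofs remain valid once the complements $C_n$ that they use are known to exist. In each grade, $dB_1$ is free, so $B_1\to dB_1$ splits and has a projective kernel. If $H_1=0$, that kernel is $dB_2$, so $B_2\to dB_2$ splits as well. For an acyclic extension, this continues in all degrees.

\subsection{Other algebraic structures}
Proposition~\ref{prop:split} concerns complexes graded by a well-founded partially ordered set, and makes no use of the product. In Theorem~\ref{th:diamond}, the product enters only through (P1)--(P3) and the description of a basic reduction as the subtraction of a boundary. These are therefore the points to check for the other multiplicative structures discussed in \cite[Sec.~7]{DT}; we do not carry out those checks here.

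\end{document}
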